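\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathcal E}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Degree-free estimates for multiple summing norms]{Degree-free estimates for multiple summing norms and a Bohnenblust--Hille inequality for matrices of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $\theta<1$ the $\ell_{2m/(m+\theta)}$ norm of the coefficients of an $m$-linear form is at most the supremum of the form over contractions of size $O((1-\theta)^{-2})$. The constant is one, and the size depends neither on the degree nor on the number of variables. At the critical value $\theta=1$, size $\log m$ gives an absolute constant. We also obtain a comparison of the multiple $1$-summing and $2$-summing norms on $\ell_2^N$ which is uniform in $m$ and has an exponent of optimal order.
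\end{abstract}

\section*{Introduction}

Carando, Dimant, Muro and Pinasco \cite{CDMP} showed that the multiple $p$-summing norm of an $m$-linear operator $T$ from $\ell_2^N$ to a Hilbert space is a Gaussian integral:
\begin{equation}\label{formula}
\pi_p(T)=c_{2,p}^{-m}\Big(\int\|T(z^1,\dots,z^m)\|^p\,d\mu_2^N(z^1)\cdots d\mu_2^N(z^m)\Big)^{1/p}.
\end{equation}
Here $\mu_2^N$ is the standard Gaussian measure on $\C^N$ and $c_{2,p}$ is the $L_p$ norm of a standard Gaussian variable. Through \eqref{formula}, questions about summing norms become questions about moments. The usual tool for comparing moments is Khintchine's inequality, applied once in each variable, and it loses a factor exponential in $m$.

The best known place where such losses matter is the Bohnenblust--Hille inequality \cite{BH}. If $T(x^1,\dots,x^m)=\sum_Ia_Ix^1_{i_1}\cdots x^m_{i_m}$ is a form on $\ell_\infty^n$, then
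\begin{equation}\label{BH}
\|a\|_{2m/(m+1)}\le B_m\|T\|,
\end{equation}
with $B_m$ independent of $n$. Equivalently, all bounded $m$-linear forms are multiple $(\frac{2m}{m+1},1)$-summing \cite{PV}. Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} proved that $B_m=O(m^{0.212})$ for complex scalars. Pellegrino and Teixeira conjectured that $B_m$ is bounded \cite{PT1}, and they recently obtained polynomial growth in the analogous inequality for polynomials \cite{PT2}.

The closest earlier result to ours is due to Arunachalam, Dutt, Escudero Guti\'errez and Palazuelos \cite{ADEP}. They proved \eqref{BH} with constant one when $\|T\|$ is replaced by the completely bounded norm, in which the variables range over contractions of arbitrary size. Their argument, like those for the related influence inequalities in \cite{BSW,EG}, uses matrices whose size is not bounded in terms of absolute constants. This raises the question of how much noncommutativity is needed to remove the dependence on the degree.

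We show that a bounded amount suffices for every exponent $2m/(m+\theta)$ with $\theta<1$, and that a logarithmic amount suffices for $\theta=1$. This falls short of the scalar conjecture: we do not prove that $B_m$ is bounded, and we do not reach $\theta=1$ with matrices of bounded size.

The main tool is a Khintchine inequality in which the exponential loss is replaced by a small power of the supremum norm. We sample the variables successively from the density $\|G\|^2$, where $G$ is the function under study. We then embed the sample in an analytic family, built from the conditional covariances, and apply the three lines theorem. Analytic families go back to Stein \cite{St}. Expressing entropy through an adapted perturbation, and then modifying the perturbation, is in the spirit of Lehec \cite{Le} and of Eldan and Lee \cite{EL}.

Our main results are Theorems~\ref{main}, \ref{critical} and \ref{hilbert}.

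\section{Main results and their applications}

Scalars are complex, and $c,C,C_0,C_1,\dots$ are positive absolute constants; $c$ and $C$ may change from line to line. We write $M_D$ for the $D\times D$ matrices, with operator norm $\|\cdot\|$ and Hilbert--Schmidt norm $\|\cdot\|_{\HS}$. For an $m$-linear form $T$ on $\ell_\infty^n$ with coefficients $a_I$, $I=(i_1,\dots,i_m)$, put
$$
\|T\|_{(D)}=\sup\Big\{\Big\|\sum_Ia_IX^1_{i_1}\cdots X^m_{i_m}\Big\|:\ X^k_i\in M_D,\ \|X^k_i\|\le1\Big\}.
$$
Thus $\|T\|_{(1)}=\|T\|$, and $\|T\|_{(D)}$ increases to the completely bounded norm as $D\to\infty$. We also put
$$
s_{j,i}=\Big(\sum_{I:\,i_j=i}|a_I|^2\Big)^{1/2}.
$$
The three theorems of this section are proved in Section~\ref{proofs}.

\begin{theorem}\label{main}
There is $C_0$ such that the following hold for all $m,n,D\ge1$ and every $m$-linear form $T$ on $\ell_\infty^n$.
\begin{itemize}
\item[a)] If $r\ge1+C_0/\sqrt D$ and $1\le j\le m$, then
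$$
\Big(\sum_{i=1}^ns_{j,i}^r\Big)^{1/r}\le\|T\|_{(D)}.
$$
\item[b)] If $0\le\theta<1$ and $D\ge4C_0^2(1-\theta)^{-2}$, then
$$
\Big(\sum_I|a_I|^{\frac{2m}{m+\theta}}\Big)^{\frac{m+\theta}{2m}}\le\|T\|_{(D)}.
$$
\end{itemize}
\end{theorem}

A monomial shows that the constant one is optimal. No $\theta>1$ is admissible, whatever the constant and the size. Indeed, let $(F_{il})$ be the $n\times n$ Fourier matrix with unimodular entries, and take $a_I=F_{i_1i_2}\cdots F_{i_{m-1}i_m}$. Writing $T$ as a product of block matrices gives $\|T\|_{(D)}\le n^{(m+1)/2}$ for all $D$, while the left side in b) equals $n^{(m+\theta)/2}$.

At the critical exponent we have the following estimate. Letting $D\to\infty$ recovers the inequality of \cite{ADEP}.

\begin{theorem}\label{critical}
For all $m,n,D\ge1$ and every $m$-linear form $T$ on $\ell_\infty^n$,
$$
\|a\|_{2m/(m+1)}\le\exp\Big(\frac{\lceil\log_2m\rceil}{2D}\Big)\|T\|_{(D)}.
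$$
\end{theorem}

For forms with real coefficients, both theorems also hold with real contractions of size $2D$, since $M_D$ embeds isometrically in the algebra of real matrices of that size.

We turn to the setting of \eqref{formula}. Let $\sigma$ be the normalized measure on the unit sphere of $\ell_2^N$. Passing to polar coordinates in \eqref{formula}, both for $T$ and for the identity $id$ of $\ell_2^N$, we get
\begin{equation}\label{normalized}
\overline\pi_p(T):=\frac{\pi_p(T)}{\pi_p(id)^m}=\|T\|_{L_p(\sigma^m)}.
\end{equation}
In particular $\overline\pi_1(T)\le\overline\pi_2(T)\le\|T\|$.

\begin{theorem}\label{hilbert}
There is $C_1$ such that, for $N\ge2$ and $\delta=C_1/\log N$, every $m$-linear operator $T$ from $\ell_2^N$ to a Hilbert space satisfies
$$
\overline\pi_2(T)^{1+\delta}\le\overline\pi_1(T)\,\|T\|^{\delta}.
$$
\end{theorem}

The order of $\delta$ is optimal. For $T=x^1_1\cdots x^m_1$ we have $\|T\|=1$, $\overline\pi_2(T)=N^{-m/2}$ and $\overline\pi_1(T)=\gamma_N^mN^{-m/2}$, where $\gamma_N=\sqrt N\int|x_1|\,d\sigma$. Since $\gamma_N<1$ for $N\ge2$ and $\gamma_N\to\sqrt\pi/2$, the inequality forces $\delta\ge c/\log N$.

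\subsection{Summing norms and the usual norm}

On $\ell_\infty^n$ one has $\pi_1(T)=\sum_I|a_I|$. H\"older's inequality therefore gives the following consequence of Theorems~\ref{main} and \ref{critical}.

\begin{corollary}
Let $T$ be an $m$-linear form on $\ell_\infty^n$. If $\theta$ and $D$ are as in Theorem~\ref{main} b), then $\pi_1(T)\le n^{(m-\theta)/2}\|T\|_{(D)}$. If $D\ge\lceil\log_2m\rceil$, then $\pi_1(T)\le\sqrt e\,n^{(m-1)/2}\|T\|_{(D)}$.
\end{corollary}

On $\ell_2^N$, the largest ratio $\pi_2(T)/\|T\|$ among forms has order $N^{(m-1)/2}$ for fixed $m$; see \cite{CKP} and \cite[Section 1]{CDMP}. The example above shows that $\overline\pi_1(T)$ may be exponentially smaller than $\overline\pi_2(T)$. By Theorem~\ref{hilbert}, this cannot happen when the ratio is within a fixed power of $N$ of that order.

\begin{corollary}
If $T$ is as in Theorem~\ref{hilbert} and $\pi_2(T)\ge N^{m/2-b}\|T\|$, then
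$$
e^{-C_1b}\,\overline\pi_2(T)\le\overline\pi_p(T)\le\overline\pi_2(T),\qquad1\le p\le2.
$$
\end{corollary}

\subsection{Influences}

The number $s_{j,i}^2$ is the influence of the variable $x^j_i$, and $\|a\|_2^2$ is the variance of $T$. For completely bounded forms, influence inequalities were proved in \cite{BSW,EG}. Matrices of bounded size already give a degree-free inequality with exponent arbitrarily close to $2$. The Fourier example above shows that the exponent cannot be smaller than $2$.

\begin{corollary}
Let $r=1+C_0/\sqrt D<2$ and $\|T\|_{(D)}\le1$. Then, for every $j$,
$$
\max_is_{j,i}^2\ge\big(\|a\|_2^2\big)^{2/(2-r)}.
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{main} a), $\|a\|_2^2=\sum_is_{j,i}^2\le\max_is_{j,i}^{2-r}$.
\end{proof}

\begin{remark}
For fixed $D$, part a) of Theorem~\ref{main} fails when $r$ is close to $1$, even if an absolute constant is allowed. Let $\ell=D+1$ and $\mathcal B=\{\pm1,\pm\sqrt{-1}\}^{\ell}$. Let $\kappa$ be the maximum of $|\mathcal B|^{-1}\sum_{b\in\mathcal B}\|\sum_lb_l\xi_l\|$ over $\xi_1,\dots,\xi_\ell$ in the unit ball of $\C^D$. Then $\kappa<\sqrt\ell$, because equality would force the $\xi_l$ to be orthonormal. Consider
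$$
T(x,y^1,\dots,y^k)=|\mathcal B|^{-k}\sum_{b^1,\dots,b^k\in\mathcal B}x_{(b^1,\dots,b^k)}\prod_{s=1}^k\Big(\sum_lb^s_ly^s_l\Big).
$$
Summing successively over $b^1,\dots,b^k$ gives $\|T\|_{(D)}\le\kappa^k$. On the other hand $(\sum_is_{1,i}^r)^{1/r}=(\sqrt\ell\,|\mathcal B|^{1/r-1})^k$. For $r$ close to $1$ the ratio tends to infinity with $k$.
\end{remark}

\section{Proofs of the main results}\label{proofs}

We use three standard facts.

The first is hypercontractivity on the torus \cite{We}. If $Q$ is a trigonometric polynomial on $\mathbb T^n$ with values in a Hilbert space, and its frequencies $\gamma$ satisfy $\sum_i|\gamma_i|\le3$, then
\begin{equation}\label{hyper}
\|Q\|_{L_4}\le3^{3/2}\|Q\|_{L_2}.
\end{equation}

The second is the three lines theorem. Let $\mathcal S=\{0\le\re\zeta\le1\}$ and $0<\varepsilon<1$. The harmonic measure $\omega$ of $\mathcal S$ at $\varepsilon$ gives mass $\varepsilon$ to the line $\re\zeta=1$. If $\Phi$ is a bounded analytic function on $\mathcal S$ with values in a Hilbert space, then $\log\|\Phi(\varepsilon)\|\le\int\log\|\Phi\|\,d\omega$. For a random, uniformly bounded $\Phi$, Fubini's theorem gives
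\begin{equation}\label{lines}
\E\log\|\Phi(\varepsilon)\|^2\le(1-\varepsilon)\sup_{\re\zeta=0}\E\log\|\Phi(\zeta)\|^2+\varepsilon\sup_{\re\zeta=1}\E\log\|\Phi(\zeta)\|^2.
\end{equation}

The third is Blei's inequality, in the form used in \cite{BPS}. Split the coordinates of $I$ into groups $I_1,\dots,I_t$. Let $1\le r_j\le2$, and let $\lambda_j>0$ have sum one and satisfy $\lambda_j(\frac1{r_j}-\frac12)=\frac1p-\frac12$ for every $j$. Then
\begin{equation}\label{blei}
\|a\|_p\le\prod_{j=1}^t\Big(\sum_{I_j}\Big(\sum_{(I_h)_{h\ne j}}|a_I|^2\Big)^{r_j/2}\Big)^{\lambda_j/r_j}.
\end{equation}
This follows by using Minkowski's inequality to put the mixed norms in a common order, and then applying H\"older's inequality.

For a bounded function $f\ge0$ on a probability space with $\|f\|_{L_2}=1$, let $\Ent(f)=\E[f^2\log f^2]$. For other nonzero $f$ we normalize first.

\begin{lemma}\label{entropy}
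{\rm(i)} For $1\le p<2$, $\|f\|_{L_2}\le\exp\big((\frac1p-\frac12)\Ent(f)\big)\|f\|_{L_p}$.

{\rm(ii)} Let $g\ge0$ have mean one and variance $v$, and suppose that $\|g-1\|_{L_4}\le K\sqrt v$. Then $v/(2K^4)\le\E[g\log g]\le v$.
\end{lemma}

\begin{proof}
(i) Assume $\|f\|_{L_2}=1$. Jensen's inequality for the density $f^2$ gives $\E f^p\ge\exp(\frac{p-2}2\Ent(f))$.

(ii) The upper bound follows from $\log g\le g-1$. By H\"older's inequality $\|g-1\|_{L_1}\ge\sqrt v/K^2$, and Pinsker's inequality gives $\E[g\log g]\ge\frac12\|g-1\|_{L_1}^2$.
\end{proof}

We begin with the Euclidean case, where the analytic family is simplest.

\begin{proof}[Proof of Theorem~\ref{hilbert}]
Assume $\|T\|_{L_2(\sigma^m)}=1$, and put $M=\|T\|\ge1$ and $\Ent=\Ent(\|T(\cdot)\|)$. By \eqref{normalized} and Lemma~\ref{entropy}(i), it suffices to prove
\begin{equation}\label{goalH}
\Ent\le C\log M/\log N.
\end{equation}
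Since $\Ent\le2\log M$, we may assume that $N$ is large.

Let $P$ be the probability measure with density $\|T(x)\|^2$ with respect to $\sigma^m$. Let $T_s(x^1,\dots,x^s)$ denote $T(x^1,\dots,x^s,\cdot)$, regarded as an element of the vector-valued $L_2(\sigma^{m-s})$. Under $P$, the conditional density of $x^s$ given $x^1,\dots,x^{s-1}$ is
$$
g_s(x)=\frac{\|T_s(x^1,\dots,x^{s-1},x)\|^2}{\|T_{s-1}(x^1,\dots,x^{s-1})\|^2}=Nx^*\rho_sx,
$$
where $\rho_s\ge0$ has trace one and depends only on $x^1,\dots,x^{s-1}$. Its variance is $v_s=\frac N{N+1}\|\rho_s-I/N\|_{\HS}^2$.

Let $t_1,\dots,t_N$ be the eigenvalues of $\rho_s-I/N$, and let $\xi_1,\dots,\xi_N$ be independent standard exponential variables. Polar coordinates give
$$
\int(g_s-1)^4\,d\sigma\le\E\Big(\sum_lt_l(\xi_l-1)\Big)^4\le9\Big(\sum_lt_l^2\Big)^2\le36v_s^2.
$$
As $\Ent=\sum_s\E_P\int g_s\log g_s\,d\sigma$, Lemma~\ref{entropy}(ii) yields
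$$
V:=\E_P\sum_sv_s\le C\Ent.
$$

The conditional covariance of $x^s$ is $\int g_s(x)xx^*\,d\sigma=\Sigma_s/N$, where
$$
\Sigma_s=\tfrac N{N+1}(I+\rho_s),\quad\tr\Sigma_s=N,\quad\tfrac12I\le\Sigma_s\le2I,\quad\|\Sigma_s-I\|_{\HS}^2\le v_s.
$$
Let $R=\frac12\log_2N\ge2$, and define
$$
w^s(\zeta)=\Sigma_s^{(R\zeta-1)/2}x^s,\qquad\Phi(\zeta)=T(w^1(\zeta),\dots,w^m(\zeta)).
$$
Then $\E_P\log\|\Phi(1/R)\|^2=\Ent$.

If $\re\zeta=0$, the conditional covariance of $w^s(\zeta)$ is $I/N$, which is the covariance of $\sigma$. Hence $\|T_s(w^1,\dots,w^s)\|^2$ is a $P$-martingale. Therefore $\E_P\|\Phi(\zeta)\|^2=1$ and $\E_P\log\|\Phi(\zeta)\|^2\le0$.

If $\re\zeta=1$, the conditional expectation of $\|w^s(\zeta)\|^2$ is $N^{-1}\tr\Sigma_s^R$. By Taylor's formula this is at most $1+R^22^Rv_s/N$. Since $\|\Phi(\zeta)\|\le M\prod_s\|w^s(\zeta)\|$, Jensen's inequality gives
$$
\E_P\log\|\Phi(\zeta)\|^2\le2\log M+R^22^RV/N.
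$$

By \eqref{lines} with $\varepsilon=1/R$,
$$
\Ent\le\frac{2\log M}R+\frac{CR}{\sqrt N}\,\Ent.
$$
For large $N$ the last term is at most $\Ent/2$, and \eqref{goalH} follows.
\end{proof}

For matrix variables, a linear correction of the covariance would in general change the operator norms to first order. We avoid this by making the perturbation skew-adjoint on one side of the strip. The next lemma shows that the additional term only has a second order effect on the other side.

Let $U=(U_1,\dots,U_n)$ be independent Haar unitaries in $M_D$. For a tuple $\psi=(\psi_1,\dots,\psi_n)$ of matrices with $D$ rows and a common number of columns, write $|\psi|^2=\sum_i\|\psi_i\|_{\HS}^2$.

\begin{lemma}\label{block}
Let $|\psi|=1$, let $g(U)=\|\sum_iU_i\psi_i\|_{\HS}^2$, and let $v$ be the variance of $g$. Then
\begin{equation}\label{var}
\E g=1,\qquad cv\le\E[g\log g]\le v\le1/D.
\end{equation}
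Define $\Delta_{il}=\psi_i\psi_l^*/D$ for $i\ne l$, $\Delta_{ii}=0$, and, for $a,b\in\C$,
$$
Y_l=U_l^*\sum_kU_k\Delta_{kl},\qquad W_l=U_l(I+aY_l-bY_l^*).
$$

{\rm(i)} If $b=\bar a$, then $\E\big[g\max_l\|W_l\|^2\big]\le1+8|a|^2v/D$.

{\rm(ii)} If $\re a=-\frac12$, then for every tuple $\phi$,
$$
\E\Big[g\,\Big\|\sum_lW_l\phi_l\Big\|_{\HS}^2\Big]\le\Big(1+C(|a|+|b|)^2\frac vD\Big)|\phi|^2.
$$
\end{lemma}

\begin{proof}
The distribution of $U$ is unchanged if each $U_i$ is multiplied by an independent uniform phase $z_i$. The \emph{frequency} of an expression will mean its frequency in these phases. We have
$$
g=1+\sum_{i\ne l}h_{il},\qquad h_{il}=\tr(U_i^*U_l\psi_l\psi_i^*),
$$
and $h_{il}$ has frequency $e_l-e_i$. In particular $\E g=1$.

For a Haar unitary $V$ and $A\in M_D$,
\begin{gather*}
\E[V\tr(V^*A)]=A/D,\qquad\E|\tr(VA)|^2=\|A\|_{\HS}^2/D,\\
\E|\tr(VA)|^4\le4\|A\|_{\HS}^4/D^2.
\end{gather*}
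For the last bound, take $A$ diagonal, multiply the diagonal entries of $V$ by independent phases, and use $\E|V_{11}|^4\le2/D^2$. Consequently
$$
v=\frac1D\sum_{i\ne l}\|\psi_l\psi_i^*\|_{\HS}^2\le\frac1D.
$$
By \eqref{hyper} and the triangle inequality in $L_2$,
$$
\|g-1\|_{L_4}^2\le C\Big\|\sum_{i\ne l}|h_{il}|^2\Big\|_{L_2}\le C\sum_{i\ne l}\|h_{il}\|_{L_4}^2\le Cv.
$$
Lemma~\ref{entropy}(ii) now gives \eqref{var}.

The block matrix $\Delta$ is Hermitian. Put $\eta^2=\|\Delta\|_{\HS}^2=v/D\le1$. Comparing frequencies, we find
\begin{equation}\label{gram}
\E[g\,U_i^*U_l]=(I+\Delta)_{il}.
\end{equation}
Hence, for every tuple $\chi$,
\begin{equation}\label{gram2}
\E\Big[g\,\Big\|\sum_iU_i\chi_i\Big\|_{\HS}^2\Big]=\langle\chi,(I+\Delta)\chi\rangle.
\end{equation}

(i) The matrix $aY_l-\bar aY_l^*$ is skew-adjoint, so
$$
\|W_l\|^2=1+\|aY_l-\bar aY_l^*\|^2\le1+4|a|^2\|Y_l\|_{\HS}^2.
$$
By \eqref{gram2}, $\E[g\sum_l\|Y_l\|_{\HS}^2]=\tr(\Delta(I+\Delta)\Delta)\le2\eta^2$. This proves (i).

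(ii) Assume $|\phi|=1$. We have $\sum_lW_l\phi_l=A_0+aA_1-bZ$, where
$$
A_0=\sum_iU_i\phi_i,\qquad A_1=\sum_iU_i(\Delta\phi)_i,\qquad Z=\sum_{k\ne l}U_l\Delta_{lk}U_k^*U_l\phi_l.
$$
Since $2\re a=-1$, the linear term in $\Delta$ cancels in \eqref{gram2}:
\begin{align*}
\E\big[g\|A_0+aA_1\|_{\HS}^2\big]&=\big\langle\phi,(I+\Delta)(I-\Delta+|a|^2\Delta^2)\phi\big\rangle\\
&\le1+2|a|^2\eta^2.
\end{align*}
Also $\E[g\|A_1\|_{\HS}^2]\le2\eta^2$.

The summands of $Z$ have the distinct frequencies $2e_l-e_k$, and the sum of their squared norms is at most
$$
\sum_{k\ne l}\|\Delta_{lk}\|^2\|\phi_l\|_{\HS}^2\le\eta^2.
$$
Thus $\|Z\|_{L_4}\le C\eta$ by \eqref{hyper}. It follows that
$$
\E[g\|Z\|_{\HS}^2]\le\|g\|_{L_2}\|Z\|_{L_4}^2\le C\eta^2,
$$
and, by Cauchy--Schwarz, $|\E[g\langle A_1,Z\rangle]|\le C\eta^2$.

It remains to estimate
$$
\E[g\langle A_0,Z\rangle]=\sum_i\sum_{k\ne l}\E\big[g\,\langle\phi_i,U_i^*U_l\Delta_{lk}U_k^*U_l\phi_l\rangle\big].
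$$
The inner product has frequency $2e_l-e_k-e_i$. The frequencies of $g$ have entries in $\{-1,0,1\}$, so only the terms with $i=l$ contribute. By \eqref{gram}, their sum is $\sum_l\langle\phi_l,(\Delta^2)_{ll}\phi_l\rangle$, which lies in $[0,\eta^2]$. Adding these estimates and using $|a|\ge\frac12$, we obtain (ii).
\end{proof}

We can now prove the Khintchine inequality for matrix variables. For $1\le s\le k$, let $\Lambda_s(X)$ be either left multiplication or right multiplication by $X$ on $M_D$, the side depending only on $s$. Given $A_I\in M_D$, not all zero, consider
\begin{equation}\label{G}
G(X^1,\dots,X^k)=\sum_I\Lambda_k(X^k_{i_k})\cdots\Lambda_1(X^1_{i_1})A_I.
\end{equation}
The $L_p$ norms and the entropy of $G$ are those of $\|G\|_{\HS}$, with independent Haar unitaries as variables. In particular $\|G\|_{L_2}^2=\sum_I\|A_I\|_{\HS}^2$. We denote by $\|G\|_\infty$ the supremum of $\|G\|_{\HS}$ over contractions.

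\begin{proposition}\label{khintchine}
We have $\Ent(G)\le k/D$. Moreover, there is $C_0$ such that, with $\delta=C_0/\sqrt D$,
$$
\|G\|_{L_2}^{1+\delta}\le\|G\|_{L_1}\|G\|_\infty^{\delta}.
$$
\end{proposition}

\begin{proof}
Assume $\|G\|_{L_2}=1$, and put $M=\|G\|_\infty$ and $\Ent=\Ent(G)$. Let $G_s(X^1,\dots,X^s)$ be the family of matrices, indexed by $(i_{s+1},\dots,i_k)$, obtained by carrying out only the first $s$ multiplications and summations in \eqref{G}. We give it its Hilbertian norm $|\cdot|$. Thus $|G_0|=1$ and $G_k=G$.

If $\Lambda_s$ is left multiplication, juxtapose the members of $G_{s-1}$ with $i_s=l$ into one matrix $\phi_l$. Then $G_s=\sum_lX^s_l\phi_l$ and $|\phi|=|G_{s-1}|$. If $\Lambda_s$ is right multiplication, the same holds after transposition, which preserves both Haar measure and the operator norm. In that case we apply Lemma~\ref{block} to the transposes, without further mention.

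With Haar variables $U^1,\dots,U^k$, the sequence $|G_s|^2$ is a martingale. Let $P$ have density $|G_k|^2$. Under $P$, the conditional density of $U^s$ given $U^1,\dots,U^{s-1}$ is the function $g$ of Lemma~\ref{block} associated with
$$
\psi=G_{s-1}(U^1,\dots,U^{s-1})/|G_{s-1}(U^1,\dots,U^{s-1})|.
$$
Let $v_s$ be its variance and $V=\E_P\sum_sv_s$. Summing \eqref{var} over $s$ gives
\begin{equation}\label{chain}
cV\le\Ent\le V\le k/D.
\end{equation}
This proves the first assertion. For the second, by Lemma~\ref{entropy}(i), it suffices to show
\begin{equation}\label{goal}
\Ent\le CD^{-1/2}\log M.
\end{equation}
Since $\Ent\le2\log M$, we may assume that $D$ is large.

Let $0<\varepsilon\le\frac12$, and define
$$
a(\zeta)=-\tfrac12+\zeta e^{\zeta^2}(\alpha+\beta\zeta^2),\qquad b(\zeta)=a(2-\zeta),
$$
where the real numbers $\alpha,\beta$ are chosen so that $a(\varepsilon)=a(2-\varepsilon)=0$. These conditions read
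$$
\alpha+\beta t^2=\frac{e^{-t^2}}{2t}\qquad\text{for }t=\varepsilon\text{ and }t=2-\varepsilon.
$$
The determinant of the system is $4-4\varepsilon\ge2$, so $|\alpha|+|\beta|\le C/\varepsilon$. Therefore:
\begin{itemize}
\item $|a|+|b|\le C/\varepsilon$ on $\mathcal S$, and $a(\varepsilon)=b(\varepsilon)=0$;
\item $\re a(\zeta)=-\frac12$ when $\re\zeta=0$;
\item $b(\zeta)=\overline{a(\zeta)}$ when $\re\zeta=1$.
\end{itemize}

Let $W^s(\zeta)$ be the tuple of Lemma~\ref{block} formed from $U^s$, the above $\psi$, and the numbers $a(\zeta),b(\zeta)$. It depends only on $U^1,\dots,U^s$ and $\zeta$. The function
$$
\Phi(\zeta)=G(W^1(\zeta),\dots,W^k(\zeta))
$$
is analytic and uniformly bounded on $\mathcal S$. As $W^s(\varepsilon)=U^s$, we have $\E_P\log\|\Phi(\varepsilon)\|_{\HS}^2=\Ent$.

Suppose that $\re\zeta=0$. Condition on $U^1,\dots,U^{s-1}$ and apply Lemma~\ref{block}(ii) with $\phi=G_{s-1}(W^1,\dots,W^{s-1})$, which is then fixed. Jensen's inequality gives
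$$
\E_P\log|G_s(W^1,\dots,W^s)|^2\le\E_P\log|G_{s-1}(W^1,\dots,W^{s-1})|^2+\frac{C\,\E_Pv_s}{\varepsilon^2D},
$$
where the value $-\infty$ is allowed. Iterating,
$$
\E_P\log\|\Phi(\zeta)\|_{\HS}^2\le\frac{CV}{\varepsilon^2D}.
$$

Suppose that $\re\zeta=1$. By multilinearity, $\|\Phi(\zeta)\|_{\HS}\le M\prod_s\max_l\|W^s_l(\zeta)\|$. Lemma~\ref{block}(i) and Jensen's inequality give
$$
\E_P\log\|\Phi(\zeta)\|_{\HS}^2\le2\log M+\frac{CV}{\varepsilon^2D}.
$$

By \eqref{lines} and \eqref{chain}, there is an absolute constant $C_2$ such that
$$
\Ent\le2\varepsilon\log M+\frac{C_2}{\varepsilon^2D}\,\Ent.
$$
Take $\varepsilon=\sqrt{2C_2/D}$, which is at most $\frac12$ for large $D$. Then $\Ent\le4\varepsilon\log M$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $j$, and let $E_{11}\in M_D$ be the first matrix unit. For each $i$ define
$$
H_i=\sum_{I:\,i_j=i}a_I\,X^{j+1}_{i_{j+1}}\cdots X^m_{i_m}\,E_{11}\,X^1_{i_1}\cdots X^{j-1}_{i_{j-1}}.
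$$
This function has the form \eqref{G}, and $\|H_i\|_{L_2}=s_{j,i}$. The $(1,1)$ entry of $\sum_Ia_IX^1_{i_1}\cdots X^m_{i_m}$ is $\sum_i\tr(X^j_iH_i)$. Maximize over the contractions $X^j_i$, and recall that the trace norm dominates the Hilbert--Schmidt norm. For every choice of contractions in the other variables, we get
$$
\sum_i\|H_i\|_{\HS}\le\|T\|_{(D)}.
$$
Hence $\|H_i\|_\infty\le\|T\|_{(D)}$ and $\sum_i\|H_i\|_{L_1}\le\|T\|_{(D)}$. Proposition~\ref{khintchine} now gives
$$
\sum_is_{j,i}^{1+\delta}\le\|T\|_{(D)}^{\delta}\sum_i\|H_i\|_{L_1}\le\|T\|_{(D)}^{1+\delta}.
$$
This proves a), since $\ell_r$ norms decrease with $r$.

For b), put $r=2/(1+\theta)$. Then $r\le2$ and $r\ge1+\frac{1-\theta}2\ge1+C_0/\sqrt D$. Apply \eqref{blei} with $t=m$, $r_j=r$ and $\lambda_j=1/m$. The resulting exponent is $p=2m/(m+\theta)$, and each of the $m$ mixed norms is at most $\|T\|_{(D)}$ by a).
\end{proof}

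The last proof follows the degree reduction of \cite{BPS}, with the entropy bound $k/D$ in place of the scalar Khintchine constants.

\begin{proof}[Proof of Theorem~\ref{critical}]
Write $p_\ell=2\ell/(\ell+1)$. Let $\beta_\ell$ be the least constant such that every family $(A_I)$ in $M_D$, indexed by $\ell$-tuples, satisfies
$$
\Big(\sum_I\|A_I\|_{\HS}^{p_\ell}\Big)^{1/p_\ell}\le\beta_\ell\,\nu(A),\qquad\nu(A)=\sup\Big|\sum_I\tr(X^1_{i_1}\cdots X^\ell_{i_\ell}A_I)\Big|,
$$
the supremum being over contractions. Trace duality gives $\beta_1\le1$.

Let $\ell=\ell_1+\ell_2$ with $\ell_1,\ell_2\ge1$, and split $I=(I_1,I_2)$ accordingly. Put
$$
H_{I_1}=\sum_{I_2}X^{\ell_1+1}_{i_{\ell_1+1}}\cdots X^\ell_{i_\ell}A_I.
$$
For every choice of unitaries in the last $\ell_2$ variables, the family $H=(H_{I_1})$ satisfies $\nu(H)\le\nu(A)$. By Lemma~\ref{entropy}(i) and the first assertion of Proposition~\ref{khintchine},
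$$
\|H_{I_1}\|_{L_2}\le e^{\ell_2/(2\ell_1D)}\|H_{I_1}\|_{L_{p_{\ell_1}}}.
$$
Raising to the power $p_{\ell_1}$ and summing over $I_1$, we obtain
$$
\Big(\sum_{I_1}\Big(\sum_{I_2}\|A_I\|_{\HS}^2\Big)^{p_{\ell_1}/2}\Big)^{1/p_{\ell_1}}\le e^{\ell_2/(2\ell_1D)}\beta_{\ell_1}\nu(A).
$$
The same bound holds with the two groups interchanged: use cyclicity of the trace and the functions $\sum_{I_1}A_IX^1_{i_1}\cdots X^{\ell_1}_{i_{\ell_1}}$. Now \eqref{blei}, with $r_j=p_{\ell_j}$ and $\lambda_j=\ell_j/\ell$, yields
$$
\beta_\ell\le e^{1/(2D)}\beta_{\ell_1}^{\ell_1/\ell}\beta_{\ell_2}^{\ell_2/\ell}.
$$
Taking $\ell_1=\lfloor\ell/2\rfloor$ and arguing by induction gives $\beta_m\le\exp(\lceil\log_2m\rceil/(2D))$. Finally, for $A_I=a_IE_{11}$ we have $\nu(A)\le\|T\|_{(D)}$.
\end{proof}

\end{document}
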